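\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Sharp VC-dimension thresholds in pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $(n,d,\lambda)$-graph with $d\le n/2$, and let $k\ge 2$. We prove that every set $U$ of at least $10^k\lambda(n/d)^{k/2}$ vertices contains $k$ vertices that are shattered by the neighborhoods of vertices of $U$. For every $k$, this is optimal up to the factor $10^k$. Pham, Senger, Tait, and Thu-Huyen had treated $k\le 3$, with a larger threshold and an additional hypothesis for $k=3$. For the dot-product graph in $\F_q^t$ we show that the threshold has order exactly $q^{\lfloor (t+k-1)/2\rfloor}$ for all $3\le k\le t$. The same size suffices in the distance graph, where it is optimal when $t-k$ is even. We also obtain, for every $t\ge3$, an exponent below $t$ that forces the maximum VC-dimension $t+1$ in the distance graph.
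\end{abstract}

\section{Introduction}

The neighborhoods in a graph form a set system, and our subject is the complexity of its restrictions to large vertex sets. Complexity is measured as follows.

\begin{definition}
A family $\HH$ of functions from a set $V$ to $\{0,1\}$ shatters $X\subset V$ if each function $X\to\{0,1\}$ is the restriction of a member of $\HH$. The VC-dimension of $\HH$ is the largest size of a shattered set.
\end{definition}

Let $G=(V,E)$ be a graph, with loops allowed as in \cite{PSTT}. We write $u\sim v$ for adjacency, $N(v)$ for the neighborhood of $v$, and $N_U(v)=N(v)\cap U$. For $U\subset V$, let $\HH(U)$ consist of the indicator functions on $U$ of the sets $N_U(v)$ with $v\in U$, and let $\VC(U)$ be its VC-dimension. An $(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices, $d\ge1$, in which all eigenvalues but the first have absolute value at most $\lambda$.

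\begin{question}\label{qs}
How large must a vertex set $U$ of an $(n,d,\lambda)$-graph be to force $\VC(U)\ge k$?
\end{question}

Pham, Senger, Tait, and Thu-Huyen \cite{PSTT} took up this question in order to unify results on distances \cite{FIMW} and dot products \cite{IMS} over finite fields. For $d=o(n)$, they proved that $\VC(U)\ge2$ if $\lambda n/d=o(|U|)$. Their main theorem gives $\VC(U)\ge3$ if
\begin{equation}\label{old}
|U|\ge C\max\left\{\lambda^{2/3}(n/d)^2,\ \lambda(n/d)^{13/7}\right\}
\end{equation}
and if, in addition, any three vertices $v_1,v_2,v_3\in U$ admit $u_1,u_2,u_3\in U$ with $u_i\sim v_j$ exactly when $i=j$. They asked whether this last hypothesis can be removed, and which conditions on $d$ and $\lambda$ force larger VC-dimension. A bound for every $k$ can be read off from the later induced Tur\'an theorem of Fox, Nenadov, and Pham \cite[Theorem 1.2]{FNP}. Applied to $G[U]$, it shows that $|U|\ge C_k\lambda(n/d)^{k-1}$ is enough.

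Our first two theorems settle Question \ref{qs} up to a factor depending only on $k$.

\begin{theorem}\label{main}
Let $G$ be an $(n,d,\lambda)$-graph with $d\le n/2$, and let $k\ge2$ be an integer. If $U\subset V$ satisfies
\[|U|\ge 10^k\,\lambda\,(n/d)^{k/2},\]
then $\VC(U)\ge k$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $k\ge2$ and $s\ge1$ be integers and let $q$ be an odd prime power. There is an $(n,d,\lambda)$-graph with $n=s(q^{k-1}-1)$, $d=sq^{k-2}$, and $\lambda=sq^{(k-2)/2}$, whose vertex set satisfies
\[|V|\ge\lambda(n/d)^{k/2}\qquad\text{and}\qquad\VC(V)\le k-1.\]
\end{theorem}

For $k=3$, Theorem \ref{main} replaces \eqref{old} by $|U|\ge1000\lambda(n/d)^{3/2}$ and needs no other assumption on $U$. The value of $k$ may also grow with $n$. For example, if $cn\le d\le n/2$ and $\lambda\le n^{1-c}$ for a fixed $c>0$, then $\VC(V)=\Theta(\log n)$, which is the order of the trivial upper bound.

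The closest earlier work is by McDonald Bakas, Diallo, and McDonald \cite{BDM}. They proved that a subset of the distance graph in $\F_q^t$ has $\VC(U)\ge k$ provided that $3\le k\le t$ and
\begin{equation}\label{bdm}
|U|\ge Cq^{\min\{t-1,\ (t+k-1)/2\}}.
\end{equation}
In that graph, $q^{(t+k-1)/2}$ is the order of $\lambda(n/d)^{k/2}$. They do not consider general graphs, but their count of stars for $k<t$ rests essentially on the mixing inequality. The sufficiency of the exponent $k/2$, for fixed $k$ and small $d/n$, should therefore be regarded as implicit in their proof. Our argument is different. It is uniform in $k$ and in the density, and it leads to an improvement of \eqref{bdm}.

Rather than construct a shattered set, we suppose that there is none and apply Haussler's packing lemma \cite{Haussler}. This produces many vertices with nearly the same neighborhood in $U$, which the eigenvalue bound forbids. The use of the packing lemma to group vertices in graphs of bounded VC-dimension is well established; see \cite{FPSSZ,FPS}.

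\subsection{Applications}

From now on $q$ is an odd prime power, and $\|x\|=x\cdot x$ for $x\in\F_q^t$. The dot-product graph has vertex set $\F_q^t\setminus\{0\}$, with $x\sim y$ when $x\cdot y=1$. The distance graph has vertex set $\F_q^t$, with $x\sim y$ when $\|x-y\|=1$. In both graphs Theorem \ref{main} gives the exponent $(t+k-1)/2$. Adding some geometry to its proof allows us to round this exponent down.

\begin{theorem}\label{dot}
Let $3\le k\le t$ and $j=\lfloor(t+k-1)/2\rfloor$. There is $C=C(t)$ such that the following hold in the dot-product graph in $\F_q^t$.
\begin{enumerate}
\item Every $U$ with $|U|\ge Cq^j$ has $\VC(U)\ge k$.
\item Some $U$ with $|U|=q^j-1$ has $\VC(U)\le k-1$.
\end{enumerate}
\end{theorem}

In particular, the maximum VC-dimension $t$ is reached at size $Cq^{t-1}$. The previous bound, due to Ascoli et al.\ \cite{Hyperplanes}, was $Cq^{t-1/(t-1)}$. For $t=3$, the exponent $11/4$ of \cite{IMS} was lowered to $5/2$ in \cite{PSTT}, where it was suggested that $5/2$ might be optimal. The correct exponent is $2$.

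\begin{theorem}\label{dist}
Let $3\le k\le t$ and $j=\lfloor(t+k-1)/2\rfloor$. There is $C=C(t)$ such that the following hold in the distance graph in $\F_q^t$.
\begin{enumerate}
\item Every $U$ with $|U|\ge Cq^j$ has $\VC(U)\ge k$.
\item If $t-k$ is even, then some $U$ with $|U|=q^j$ has $\VC(U)\le k-1$.
\end{enumerate}
\end{theorem}

When $t-k$ is positive and even, this gains a factor $q^{1/2}$ over \eqref{bdm}, and no further gain is possible. In the other cases the first part agrees with \eqref{bdm}. Sharpness for $k=t$ was shown in \cite{BDM} by another example.

The largest VC-dimension possible in the distance graph is $t+1$. Theorem \ref{main} cannot reach it, since that would require $|U|>q^t$. For $t=2$, Fitzpatrick, Iosevich, McDonald, and Wyman \cite{FIMW} showed that $|U|\ge Cq^{15/8}$ forces $\VC(U)=3$. For $t\ge3$ the problem is raised in \cite[Section 3]{Hyperplanes}, and the results of \cite{Chains,BDM} stop at VC-dimension $t$. To our knowledge, the next theorem gives the first exponent below $t$.

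\begin{theorem}\label{full}
For each $t\ge3$ there is $C=C(t)$ such that every subset $U$ of the distance graph in $\F_q^t$ with
\[|U|\ge Cq^{\,t-\frac1{8t+12}}\]
has $\VC(U)=t+1$.
\end{theorem}

\subsection{Open questions}

We do not expect the exponent in Theorem \ref{full} to be optimal. By Theorem \ref{dist} it cannot be smaller than $t-1$. Can it be taken to be $t-c$ with $c>0$ independent of $t$? The threshold in the distance graph also remains undetermined when $k<t$ and $t-k$ is odd. For general graphs, what is left is to find the best replacement for the factor $10^k$.

\subsection{Structure}

Section \ref{tools} contains the spectral, combinatorial, and geometric lemmas. Section \ref{counting} counts a configuration that is needed only for Theorem \ref{full}. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{mainproof} and \ref{sharpproof}, and the applications in Section \ref{appproof}. We write $X\ll Y$ for $X=O(Y)$, and implied constants depend only on $t$. A flat is an affine subspace, and $\aff$ denotes affine span.

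\section{Tools}\label{tools}

Throughout, $p=d/n$. We use the expander mixing lemma in its standard variance form.

\begin{lemma}\label{mixing}
Every vertex set $A$ of an $(n,d,\lambda)$-graph satisfies
\begin{equation}\label{variance}
\sum_{v\in V}\big(|N_A(v)|-p|A|\big)^2\le\lambda^2|A|.
\end{equation}
Consequently, if $|U|\ge100\lambda/p$, then at least $0.99|U|$ vertices $v\in U$ have $|N_U(v)|\ge p|U|/2$.
\end{lemma}

\begin{proof}
Let $M$ be the adjacency matrix. The vector $f=1_A-|A|/n$ is orthogonal to the constants and has squared length at most $|A|$. The left side of \eqref{variance} is the squared length of $Mf$, so \eqref{variance} follows. Taking $A=U$, at most $4\lambda^2/(p^2|U|)\le|U|/100$ vertices have fewer than $p|U|/2$ neighbors in $U$.
\end{proof}

\begin{theorem}[Haussler \cite{Haussler}]\label{packing}
Let $0<\varepsilon\le1$ and $D\ge1$. Let $\mathcal F$ be a family of subsets of an $m$-element set, of VC-dimension at most $D$. If any two distinct members of $\mathcal F$ have symmetric difference of size at least $\varepsilon m$, then
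\[|\mathcal F|\le e(D+1)(2e/\varepsilon)^D.\]
\end{theorem}

We turn to the two geometric graphs, beginning with their well-known parameters. The adjacency matrix $M$ of the dot-product graph satisfies
\[M^2=q^{t-1}I+q^{t-2}(J-K),\]
where $J$ is the all-ones matrix and $K$ is the $0/1$ matrix that records which pairs of vectors are proportional. As $K$ is positive semidefinite, this is a $(q^t-1,\,q^{t-1},\,q^{(t-1)/2})$-graph for every $t\ge1$.

For the distance graph, let $\chi$ be a nontrivial additive character of $\F_q$, let $\eta$ be the quadratic character, and let $\gamma=\sum_x\chi(x^2)$, so that $|\gamma|=\sqrt q$. Completing the square gives
\begin{equation}\label{gauss}
\sum_{\|x\|=r}\chi(\zeta\cdot x)=q^{t-1}1_{\zeta=0}+\frac{\gamma^t}{q}\sum_{s\ne0}\eta(s)^t\chi\Big(-rs-\frac{\|\zeta\|}{4s}\Big).
\end{equation}
By the bounds for Gauss, Kloosterman, and Sali\'e sums, the sum over $s$ has modulus at most $2\sqrt q$ if $r\ne0$ or $t$ is odd; see \cite{IR}. Thus we may take $\lambda=2q^{(t-1)/2}$. Put $S_r=\{x\ne0:\|x\|=r\}$ and $S=S_1$. Using this bound for $t=3$ and the trivial bound for $t\ge4$, we get, for all $t\ge3$ and $r\in\F_q$,
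\begin{equation}\label{decay}
|S_r|=q^{t-1}+O(q^{t-2}),\qquad\Big|\sum_{x\in S_r}\chi(\zeta\cdot x)\Big|\ll q^{t-2}\quad(\zeta\ne0).
\end{equation}

\begin{lemma}\label{invariant}
Let $t\ge3$ and let $f\colon\F_q^t\to[-1,1]$ have mean zero. Let $y$ be uniform in $\F_q^t$, and let $w$ be an independent random vector whose law is invariant under the orthogonal group. Then
\[|\E f(y)f(y+w)|\le\PP(w=0)+O(1/q).\]
\end{lemma}

\begin{proof}
By Witt's theorem the orthogonal group is transitive on each $S_r$, so it suffices to treat $w$ uniform on $S_r$. Write $f(x)=\sum_\zeta\hat f(\zeta)\chi(\zeta\cdot x)$. The expectation equals $\sum_\zeta|\hat f(\zeta)|^2\,\E\chi(\zeta\cdot w)$. Since $\hat f(0)=0$ and $\sum_\zeta|\hat f(\zeta)|^2\le1$, it is $O(1/q)$ by \eqref{decay}.
\end{proof}

We say that $a_1,\dots,a_s$ are \emph{independent at} a vertex $b$ if they lie in $N(b)$ and the following vectors are linearly independent: $a_1,\dots,a_s$ in the dot-product graph, and $a_1-b,\dots,a_s-b$ in the distance graph. A single neighbor of $b$ is always independent at $b$.

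\begin{lemma}\label{independent}
In either graph, let $1\le s\le t$ and let $a_1,\dots,a_s$ be independent at $b$.
\begin{enumerate}
\item The vertices $a_1,\dots,a_s$ have at most $2q^{t-s}$ common neighbors.
\item For all but at most $2q^{s-1}$ vertices $a\in N(b)$, the vertices $a_1,\dots,a_s,a$ are independent at $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the dot-product graph, the common neighbors solve a linear system of rank $s$. The exceptional vertices $a$ form the hyperplane $\{a\cdot b=1\}$ of $\spn(a_1,\dots,a_s)$.

In the distance graph, translate so that $b=0$. Recall that a nonzero polynomial of degree at most $2$ in $h$ variables has at most $2q^{h-1}$ zeros. Applying this to $\|x\|-1$ on $\spn(a_1,\dots,a_s)$ proves the second part. The common neighbors are the zeros of $\|x\|-2x\cdot a_1$ in the space $\{x:x\cdot a_1=\dots=x\cdot a_s\}$, which has dimension $t-s+1$. This space contains a vector with $x\cdot a_1=1$, so the polynomial has a nonzero linear part there. The first part follows.
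\end{proof}

Our examples rely on the usual geometric upper bound.

\begin{lemma}\label{upper}
Let $Y$ be an $s$-dimensional space over $\F_q$ with a symmetric bilinear form. Every subset of $Y$ has VC-dimension at most $s$ for the adjacency $x\cdot y=1$, and at most $s+1$ for the adjacency $\|x-y\|=1$.
\end{lemma}

\begin{proof}
Let $X\ne\emptyset$ be shattered, and choose $y$ with $X\subset N(y)$. For $x\in N(y)$, the condition $x\sim z$ is an affine equation in $x$, namely $x\cdot z=1$ or $\|x-z\|-\|x-y\|=0$. Hence no point of $X$ lies in the affine span of the others, and $|X|\le s+1$. In the first case $X$ lies in the hyperplane $N(y)$, so $|X|\le s$.
\end{proof}

\section{Counting configurations}\label{counting}

Here we work in the distance graph, with $t\ge3$ and $q$ large. The configuration to be counted consists of a point $y$, a simplex inscribed in the unit sphere about $y$, and the reflections of $y$ in the $t+1$ facets of the simplex. We call two distributions \emph{close} if their total variation distance is $O(1/q)$.

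If $\Pi=\{x:\xi\cdot x=1\}$ with $\|\xi\|\ne0$, let $\rho(\Pi)=2\xi/\|\xi\|$ be the reflection of the origin in $\Pi$. For every other flat, put $\rho(\Pi)=0$. A nonzero value $\rho=\rho(\Pi)$ determines $\Pi$, because $\xi=2\rho/\|\rho\|$. Also $\|a-\rho\|=1+4(1-\xi\cdot a)/\|\xi\|$ for $a\in S$, and so
\begin{equation}\label{reflection}
a\sim\rho(\Pi)\iff a\in\Pi\qquad(a\in S,\ \rho(\Pi)\ne0).
\end{equation}

Choose $y\in\F_q^t$ and $a_0,\dots,a_t\in S$ uniformly and independently, and set
\[z_i=\rho\big(\aff\{a_h:h\ne i\}\big),\qquad 0\le i\le t.\]
Call $(a_0,\dots,a_t)$ \emph{generic} if the points are affinely independent, any $t$ of them are linearly independent, and all $z_i$ are nonzero.

\begin{lemma}\label{generic}
The tuple $(a_0,\dots,a_t)$ is generic with probability $1-O(1/q)$.
\end{lemma}

\begin{proof}
Expanding the indicator of a hyperplane in characters and using \eqref{decay}, we see that every hyperplane contains a proportion $O(1/q)$ of $S$. Exposing the points one at a time gives both independence statements. Given these, $z_i=0$ only if $t$ of the points lie on a hyperplane $\{\xi\cdot x=1\}$ with $\xi\in S_0$. By the union bound, this has probability $O(q^{t-1}q^{-t})$.
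\end{proof}

\begin{theorem}\label{count}
Let $U\subset\F_q^t$ with $|U|=\delta q^t$. Then
\[\PP\big(y,\ y+a_i,\ y+z_i\in U\text{ for all }i\big)=\delta^{t+1}\,\PP\big(y,\ y+a_i\in U\text{ for all }i\big)+O(q^{-1/4}).\]
\end{theorem}

The idea is to let three vertices of the simplex slide along a circle, which moves only three facets. Stereographic projection from a fourth vertex turns these facets into chords of a plane circle. We therefore begin in the plane.

Let $P$ be an affine plane over $\F_q$ whose direction space carries a nondegenerate quadratic form $\|\cdot\|$. A \emph{circle} is a set $\{u\in P:\|u-c\|=r\}$ with $c\in P$ and $r\ne0$. All circles have the same size $\kappa\in\{q-1,q+1\}$, which is also the number of non-isotropic directions.

If $u$ is on a circle, then $u+sw$ is on it exactly when $2s\,w\cdot(u-c)+s^2\|w\|=0$. For isotropic $w\ne0$ we have $w^\perp=\spn(w)$, and hence $w\cdot(u-c)\ne0$. It follows that chords are non-isotropic and that no three points of a circle are collinear. Three distinct points of a circle therefore determine $c$ and $r$. There are $q^2(q-1)$ choices of $(c,r)$, so three independent uniform points on a uniformly random circle form a triple that is close to uniform in $P^3$.

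Let $F$ be a function on the lines of $P$. We write $F(uv)$ for its value on the line through $u$ and $v$, with $F(uu)=0$. Let $\bar F(\theta)$ be the mean of $F$ over the lines of direction $\theta$, and let $D(F)$ be the mean of $\bar F(\theta)^2$ over all $q+1$ directions.

\begin{lemma}\label{planar}
Let $\Gamma$ be a uniformly random circle in $P$, and let $u_1,u_2,u_3$ be independent uniform points of $\Gamma$. If $F,g,g'$ take values in $[-1,1]$, then
\[\big|\E\,F(u_1u_2)\,g(\Gamma,u_1,u_3)\,g'(\Gamma,u_2,u_3)\big|^4\le D(F)+O(1/q).\]
\end{lemma}

\begin{proof}
Fix $\Gamma$ and $u_3$, apply the Cauchy--Schwarz inequality in $u_1$ and in $u_2$, and then average using Jensen's inequality. This bounds the left side by
\[Q=\E\,F(v_1v_2)F(v_2v_3)F(v_3v_4)F(v_4v_1),\]
where $v_1,\dots,v_4$ are independent uniform points of $\Gamma$. We evaluate $Q$ using the finite field form of a classical fact: whether a quadrilateral is cyclic depends only on the directions of its sides.

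For a non-isotropic direction $\theta$, let $R_\theta$ be the linear reflection that negates $\theta$ and fixes $\theta^\perp$. Every linear isometry of the plane with determinant $-1$ equals $R_\theta$ for a unique $\theta$. Let $\mathcal L$ be the set of quadruples of non-isotropic lines whose directions satisfy
\[R_{\theta_4}R_{\theta_3}R_{\theta_2}R_{\theta_1}=I.\]
Here $\theta_1,\theta_2,\theta_3$ are arbitrary and determine $\theta_4$, so $|\mathcal L|=\kappa^3q^4$.

Suppose $v_1,\dots,v_4$ are distinct points of a circle $\Gamma$ with center $c$. Let $\ell_i$ be the line $v_iv_{i+1}$, with indices modulo $4$, and let $\theta_i$ be its direction. Then $R_{\theta_i}(v_i-c)=v_{i+1}-c$. The product of the four reflections has determinant $1$ and fixes the non-isotropic vector $v_1-c$, so it is the identity. Thus $(\ell_1,\dots,\ell_4)\in\mathcal L$. Consecutive lines are distinct, so the lines determine the $v_i$, and hence $\Gamma$.

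We have found an injection from a set of $q^7+O(q^6)$ tuples $(\Gamma,v_1,\dots,v_4)$ into $\mathcal L$, which also has size $q^7+O(q^6)$. The four sides are therefore close to uniform in $\mathcal L$. Averaging over the lines with given directions,
\[Q=\E\prod_{i=1}^4\bar F(\theta_i)+O(1/q)\le\E\,|\bar F(\theta_1)||\bar F(\theta_2)|+O(1/q)\le D(F)+O(1/q).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Put $f=1_U-\delta$. Replace the factors $1_U(y+z_i)$ by $\delta$ one at a time. Each replacement changes the expectation by a quantity
\[\Lambda=\E\,1_U(y)\prod_{i=0}^t1_U(y+a_i)f_i(y+z_i),\]
where all $|f_i|\le1$ and one of the $f_i$ is $f$. By symmetry we may assume $f_3=f$. We must show that $\Lambda=O(q^{-1/4})$.

\textbf{Step 1: Stereographic projection.}
Given $a_0$, let $T=a_0^\perp$, a nondegenerate space of dimension $t-1$. For $u\in T$ with $\|u\|\ne-1$, define
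\[\sigma(u)=a_0-\frac{2(a_0+u)}{1+\|u\|}\in S.\]
This map is injective, since the direction of $\sigma(u)-a_0$ determines $u$. For the $O(q^{t-2})$ remaining $u$, put $\sigma(u)=a_0$. By \eqref{decay}, the image of a uniform point of $T$ is close to uniform in $S$.

For a flat $L\subset T$, let $L^*=a_0+\spn(a_0+L)$. The map $L\mapsto L^*$ is injective. For a nonempty set $X\subset T$ with no point of norm $-1$, we have
\begin{equation}\label{lift}
\aff\big(\{a_0\}\cup\sigma(X)\big)=(\aff X)^*.
\end{equation}

Next let $\Gamma$ be a circle, with center $c$ and parameter $r$, in a nondegenerate plane $P\subset T$. On $\Gamma$, the function $1+\|u\|$ agrees with the affine function $1+r-\|c\|+2c\cdot u$. Hence there is a linear functional $\Psi$ on the three-dimensional space $\spn(a_0+P)$ with $\Psi(a_0+u)=1+\|u\|$ for $u\in\Gamma$. If $u_1,u_2,u_3\in\Gamma$ are distinct and none has norm $-1$, then the vectors $\sigma(u_i)-a_0$ are linearly independent and $\Psi$ takes the value $-2$ on each. Thus
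\begin{equation}\label{circleplane}
\aff\{\sigma(u_1),\sigma(u_2),\sigma(u_3)\}=a_0+\Psi^{-1}(-2),
\end{equation}
and this plane depends only on $a_0$ and $\Gamma$.

\textbf{Step 2: Another way to sample the simplex.}
Choose $y$ and $a_0$ as before. Choose a uniform nondegenerate affine plane $P\subset T$ and independent uniform points $u_4,\dots,u_t\in T$ (there are none if $t=3$). Write
\[\omega=(y,a_0,P,u_4,\dots,u_t).\]
Then choose $\Gamma,u_1,u_2,u_3$ in $P$ as in Lemma \ref{planar}, and put $a_i=\sigma(u_i)$ for $1\le i\le t$.

A uniform triple in $T^3$ spans a nondegenerate plane with probability $1-O(1/q)$, because the Gram determinant of its differences is a nonzero polynomial of degree $4$. All planes are spanned by equally many triples. Consequently $(u_1,\dots,u_t)$ is close to uniform in $T^t$, and $(y,a_0,\dots,a_t)$ is close to its original distribution.

\textbf{Step 3: Reduction to parallel lines.}
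For a line $\ell\subset P$, define
\[z(\ell)=\rho\big(\aff(\ell\cup\{u_4,\dots,u_t\})^*\big),\qquad F_\omega(\ell)=f(y+z(\ell)).\]
With probability $1-O(1/q)$, the points $u_1,u_2,u_3$ are distinct and no $u_i$ has norm $-1$. On this event, \eqref{lift} and \eqref{circleplane} show that
\begin{itemize}
\item $z_3=z(u_1u_2)$, $z_2=z(u_1u_3)$, and $z_1=z(u_2u_3)$;
\item $z_4,\dots,z_t$ are determined by $\omega$, since $\aff\{a_0,a_1,a_2,a_3\}=P^*$;
\item $z_0$ is determined by $\omega$ and $\Gamma$.
\end{itemize}
So on this event the integrand of $\Lambda$ has the form $F_\omega(u_1u_2)\,g_\omega(\Gamma,u_1,u_3)\,g'_\omega(\Gamma,u_2,u_3)$, with all factors in $[-1,1]$. Lemma \ref{planar} for each $\omega$, followed by Jensen's inequality, gives
\begin{equation}\label{reduction}
|\Lambda|^4\ll\E\,D(F_\omega)+1/q.
\end{equation}

\textbf{Step 4: Averaging over the center.}
Let $\ell$ be a uniform line of $P$, and let $\ell'$ be a uniform line of $P$ with the same direction. Put $w=z(\ell')-z(\ell)$. Since $y$ is uniform and independent of $(z(\ell),z(\ell'))$,
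\[\E\,D(F_\omega)=\E\,f(y+z(\ell))f(y+z(\ell'))=\E\,f(y)f(y+w).\]
Every step in the construction of $w$ commutes with the orthogonal group of $\F_q^t$, so the law of $w$ is invariant under that group.

It remains to bound $\PP(w=0)$. The law of $z(\ell)$ is close to that of $z_3$, so $z(\ell)\ne0$ with probability $1-O(1/q)$ by Lemma \ref{generic}. With probability $1-O(1/q)$ we also have $\ell\ne\ell'$ and $\aff(P\cup\{u_4,\dots,u_t\})=T$. Suppose all three events occur. The flats $\aff(\ell\cup\{u_4,\dots,u_t\})$ and $\aff(\ell'\cup\{u_4,\dots,u_t\})$ have dimension at most $t-2$ and together span $T$, so they differ. As a nonzero value of $\rho$ determines its argument, $z(\ell)\ne z(\ell')$.

Hence $\PP(w=0)=O(1/q)$. Lemma \ref{invariant} gives $\E\,D(F_\omega)=O(1/q)$, and \eqref{reduction} gives $\Lambda=O(q^{-1/4})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

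We first show that a large set of small VC-dimension contains a large and very dense bipartite subgraph. This will be used again for the applications.

\begin{proposition}\label{cluster}
Let $G$ be an $(n,d,\lambda)$-graph and let $k\ge2$. Suppose $U$ is a nonempty set of size $m\ge100\lambda/p$ with $\VC(U)\le k-1$. Then there are $A,B\subset U$ such that
\[|A|\ge\frac{pm}{2},\qquad|B|\ge\frac{0.99\,m}{ek}\Big(\frac{p}{16e}\Big)^{k-1},\]
and every vertex of $B$ has at least $3|A|/4$ neighbors in $A$.
\end{proposition}

\begin{proof}
Let $U'$ be the set of $v\in U$ with $|N_U(v)|\ge pm/2$. By Lemma \ref{mixing}, $|U'|\ge0.99m$. Choose a maximal set $Z\subset U'$ such that
\[|N_U(v)\triangle N_U(v')|\ge pm/8\qquad\text{for all distinct }v,v'\in Z.\]
The sets $N_U(v)$ with $v\in Z$ are distinct and form a family of VC-dimension at most $k-1$ on the ground set $U$. Theorem \ref{packing} with $\varepsilon=p/8$ gives $|Z|\le ek(16e/p)^{k-1}$.

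By maximality, every $u\in U'$ has $|N_U(u)\triangle N_U(v)|<pm/8$ for some $v\in Z$. Hence a single $v\in Z$ serves for a set $B$ of at least $|U'|/|Z|$ vertices $u$. Put $A=N_U(v)$. Then $|A|\ge pm/2$, and each vertex of $B$ is adjacent to all but at most $pm/8\le|A|/4$ vertices of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=|U|\ge10^k\lambda p^{-k/2}$ and suppose that $\VC(U)\le k-1$. As $k\ge2$, we have $m\ge100\lambda/p$, so Proposition \ref{cluster} provides sets $A$ and $B$. Since $p\le1/2$, each vertex of $B$ contributes at least $|A|^2/16$ to the left side of \eqref{variance}. Therefore
\[|A||B|\le16\lambda^2.\]
Substituting the lower bounds for $|A|$ and $|B|$, we obtain
\[m^2\le\frac{k}{0.495}\,(16e)^k\lambda^2p^{-k}.\]
For $k\ge2$ we have $k/0.495\le2.1^k$, and $2.1\cdot16e<100$. Thus $m<10^k\lambda p^{-k/2}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sharpproof}

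Let $M$ be the adjacency matrix of the dot-product graph in $\F_q^{k-1}$, and let $G$ have adjacency matrix $M\otimes J_s$, where $J_s$ is the $s\times s$ all-ones matrix. Thus each vertex is replaced by $s$ copies with identical neighborhoods. The nonzero eigenvalues are multiplied by $s$, so $G$ has the stated parameters by Section \ref{tools}.

A shattered set contains at most one copy of each vertex, and it projects to a shattered set of the original graph. Lemma \ref{upper} gives $\VC(V)\le k-1$. Finally, $n/d=q(1-q^{1-k})\ge2$, and
\[\lambda(n/d)^{k/2}=sq^{k-1}(1-q^{1-k})^{k/2}\le sq^{k-1}(1-q^{1-k})=n.\]
This proves Theorem \ref{sharp}. \qed

\begin{remark}
In any $(n,d,\lambda)$-graph with $d\le n/2$, the trace of the squared adjacency matrix gives $\lambda^2\ge d/2$, that is, $n\le2\lambda^2(n/d)$. The hypothesis of Theorem \ref{main} can therefore hold only if $\lambda\ge(n/d)^{(k-2)/2}$. As $q$ and $s$ vary, the examples above realize all such pairs $(n/d,\lambda)$, up to factors depending on $k$.
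\end{remark}

\section{Proofs of Theorems \ref{dot}, \ref{dist}, and \ref{full}}\label{appproof}

Since $|U|\le q^t$, taking $C$ large lets us assume that $q$ is large when we bound $\VC(U)$ from below. In both graphs we then have $p\ge1/(2q)$ and $\lambda/p\le4q^{(t+1)/2}$.

\begin{proof}[Proof of Theorems \ref{dot} and \ref{dist}]
We prove the first parts together. From $3\le k\le t$ we get
\[\frac{t+1}{2}\le j\le t-1\qquad\text{and}\qquad 2j\ge t+k-2.\]
Suppose that $m=|U|\ge Cq^j$ and $\VC(U)\le k-1$. For large $C$, Proposition \ref{cluster} applies and gives sets $A,B$ with
\[|A|\ge4q^{j-1},\qquad|B|\gg mq^{1-k}.\]

Choose $a_1,\dots,a_{j+1}\in A$ uniformly and independently, and fix $b\in B$. Let $0\le s\le j$, and suppose $a_1,\dots,a_s$ are independent at $b$. By the second part of Lemma \ref{independent}, the conditional probability that $a_1,\dots,a_{s+1}$ are independent at $b$ is at least
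\[\frac34-\frac{2q^{j-1}}{|A|}\ge\frac14.\]
By averaging, some tuple $(a_1,\dots,a_{j+1})$ is independent at each of at least $4^{-j-1}|B|>0$ vertices of $B$. These vertices are common neighbors of the tuple, so the first part of Lemma \ref{independent} gives $|B|\ll q^{t-j-1}$. It follows that
\[m\ll q^{t+k-2-j}\le q^j,\]
with an implied constant independent of $C$. This is a contradiction when $C$ is large.

For the second parts, put $r=t-j=\lceil(t-k+1)/2\rceil$. Then $2r\le t-k+2\le t-1$. Every quadratic form over $\F_q$ in at least three variables is isotropic, so we can split off $r$ hyperbolic planes from $\F_q^t$ and obtain a totally isotropic subspace $R$ of dimension $r$.

The space $W=R^\perp$ has $q^j$ elements. The dot product descends to $W/R$, which has dimension $t-2r$. In either graph, adjacency within $W$ depends only on the images in $W/R$, so a shattered set maps injectively to a shattered set of $W/R$. In the dot-product graph, Lemma \ref{upper} gives
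\[\VC(W\setminus\{0\})\le t-2r\le k-1.\]
If $t-k$ is even, then $t-2r=k-2$, and the same lemma gives $\VC(W)\le k-1$ in the distance graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Lemma \ref{upper} gives $\VC(U)\le t+1$. For the lower bound, write $|U|=\delta q^t$, so that
\[\delta^{2t+3}\ge C^{2t+3}q^{-1/4}.\]
Choose $y,a_0,\dots,a_t$ uniformly and independently as in Theorem \ref{count}, and put $x_i=y+a_i$. Let $\mathcal E$ be the event that $y$, all $x_i$, and all $y+z_i$ belong to $U$.

By Lemma \ref{mixing}, at least $0.99|U|$ points of $U$ have at least $p|U|/2=\delta|S|/2$ neighbors in $U$. So $y$ and all $x_i$ lie in $U$ with probability at least $0.99\,\delta(\delta/2)^{t+1}$. Theorem \ref{count} now gives
\begin{equation}\label{positive}
\PP(\mathcal E)\ge2^{-t-2}\delta^{2t+3}-O(q^{-1/4})\ge q^{-1/4}
\end{equation}
for large $C$.

The event $\mathcal E$ will take care of the subsets of $\{x_0,\dots,x_t\}$ of size $t$ and $t+1$. For smaller subsets we discard the stars in which some leaves have too few common neighbors, as is done in \cite{BDM}. Call $I\subset\{0,\dots,t\}$ of size $s\le t-1$ \emph{poor} if at most $2(t+1)q^{t-s-1}$ points of $U$ are adjacent to every $x_i$ with $i\in I$. The tuple $(y,(x_i)_{i\in I})$ is uniform over $q^t|S|^s$ possibilities. Counting by choosing the $x_i$ first and $y$ last,
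\[\PP(y\in U\text{ and }I\text{ is poor})\le\frac{q^{ts}\cdot2(t+1)q^{t-s-1}}{q^t|S|^s}\ll\frac1q.\]
Together with \eqref{positive} and Lemma \ref{generic}, this shows that there is an outcome in which $\mathcal E$ holds, $(a_0,\dots,a_t)$ is generic, and no set is poor.

Fix such an outcome. The points $x_0,\dots,x_t\in U$ are distinct, and we claim that they are shattered. The point $y\in U$ is adjacent to all of them. By \eqref{reflection} and affine independence, the point $y+z_i\in U$ is adjacent to all of them except $x_i$.

Finally, let $|I|=s\le t-1$. For each $h\notin I$, the $s+1$ points $x_i$ with $i\in I\cup\{h\}$ are independent at $y$. By Lemma \ref{independent} they have at most $2q^{t-s-1}$ common neighbors. There are at most $t+1$ choices of $h$, and $I$ is not poor. Hence some point of $U$ is adjacent to $x_i$ exactly when $i\in I$. This proves the claim, and so $\VC(U)=t+1$.
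\end{proof}

\end{document}
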